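\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Failure of Carleson's theorem for mock Fourier series]
{Failure of Carleson's theorem for mock Fourier series of singular self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strichartz, and Tang and Wu, proved that mock Fourier series on the middle-fourth Cantor measure $\mu_{1/4}$ converge remarkably well when the canonical spectrum is used. We ask what remains true for an arbitrary spectrum, with the frequencies summed in increasing order. We prove that every singular non-atomic measure generated by a Hadamard triple on the line has a spectrum for which the Fourier series of a continuous function diverges almost everywhere. The same holds in $\R^d$ whenever the measure has an integer spectrum. For $\mu_{1/4}$ we prove two stronger results. First, no smoothness is sufficient: every nonzero $f\in L^2(\mu_{1/4})$ has an everywhere divergent Fourier series with respect to some spectrum, and for $f(x)=x$ this happens for a generic spectrum in $\N_0$. The Fej\'er, Poisson and heat means diverge everywhere as well. Second, the Menshov--Rademacher condition $\sum|\widehat f(\lambda_n)|^2\log^2n<\infty$ cannot be weakened by replacing $\log^2n$ with any $o(\log^2n)$, even for continuous $f$.
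\end{abstract}

\maketitle

\section{Introduction}

For $0<\rho<1$, let $\mu_\rho$ be the {\it Bernoulli convolution}, that is, the law of $\sum_{j\ge1}\pm\rho^j$ with independent fair signs. Write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. A set $\Lambda\subseteq\R^d$ is a {\it spectrum} of a probability measure $\nu$ on $\R^d$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\nu)$, and $\nu$ is then called {\it spectral}. Jorgensen and Pedersen \cite{JP98} showed that the singular measures $\mu_{1/(2k)}$, $k\ge2$, are spectral. In particular, $\mu_{1/4}$ has the {\it canonical spectrum}
\[
\Lambda_4=\Bigl\{\sum_{j=0}^{m}\varepsilon_j4^j:\ m\ge0,\ \varepsilon_j\in\{0,1\}\Bigr\}.
\]
By a theorem of Dai \cite{Dai12}, the only other spectral Bernoulli convolution is the uniform measure $\mu_{1/2}$.

These examples belong to a general family. Let $R$ be an expanding $d\times d$ integer matrix and let $B,L\subseteq\Z^d$ both have $q$ elements. Then $(R,B,L)$ is a {\it Hadamard triple} if the matrix $q^{-1/2}(e_\ell(R^{-1}b))_{\ell\in L,b\in B}$ is unitary. The associated {\it self-affine measure} $\nu_{R,B}$ is the law of $\sum_{j\ge1}R^{-j}b_j$, where the $b_j$ are independent and uniform in $B$. Dutkay, Haussermann and Lai \cite{DHL19} proved that it is always spectral.

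Given a spectrum $\Lambda$ of $\nu$ and $f\in L^1(\nu)$, put $\widehat f(\lambda)=\int f\,\overline{e_\lambda}\,\mathrm d\nu$. The partial sums of the {\it mock Fourier series} of $f$ are
\[
S_rf(x)=\sum_{\lambda\in\Lambda,\ |\lambda|\le r}\widehat f(\lambda)e_\lambda(x),\qquad r>0.
\]

For $(\mu_{1/4},\Lambda_4)$, Strichartz \cite{Str00,Str06} proved that the sums over $\Lambda_4\cap[0,4^n)$ converge uniformly for every continuous $f$. Tang and Wu \cite{TW26} solved a problem of his by showing that they converge almost everywhere for every $f\in L^1$. Results of this type for other spectra with a regular digit structure are in \cite{FTW22,AJL26a}, and the second of these papers also treats the heat and Poisson means.

A singular spectral measure typically has a great many spectra \cite{DHS09,DHL13,AL23}, and some behave less well. For $17\Lambda_4$, Dutkay, Han and Sun \cite{DHS14} found a continuous function whose series diverges at one point, and Pan and Ai \cite{PA23} found an $L^1$ function whose series diverges on a set of positive measure. For another family of spectra, Ai, Jiang and Lei \cite{AJL26b} obtained continuous functions whose series diverge on a countable dense set. All these phenomena occur for ordinary Fourier series too, and none of them conflicts with an analogue of Carleson's theorem \cite{Car66}. This leaves the following basic question.

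\begin{ques}\label{ques}
Let $\Lambda$ be a spectrum of $\nu$. Does $S_rf\to f$ hold $\nu$-almost everywhere for every $f\in L^2(\nu)$? If not, is convergence restored by smoothness of $f$, by a summation method, or by decay of the coefficients?
\end{ques}

Our first result answers the first part negatively, for a class which on the line contains, up to affine changes of variable, all singular non-atomic measures given by Hadamard triples.

\begin{thm}\label{thm:general}
Let $(R,B,L)$ be a Hadamard triple in $\R^d$ with $2\le\#B<|\det R|$, and suppose that $\nu=\nu_{R,B}$ has a spectrum contained in $\Z^d$. Then there are a spectrum $\Lambda\subseteq\Z^d$ of $\nu$ and a continuous function $f$ such that $\sup_r|S_rf(x)|=\infty$ for $\nu$-almost every $x$.
\end{thm}

\begin{cor}\label{cor:line}
Let $(N,B,L)$ be a Hadamard triple in $\R$ with $N\ge2$ and $\#B\ge2$, and let $\nu=\nu_{N,B}$. Then $S_rf\to f$ almost everywhere for every spectrum of $\nu$ and every $f\in L^2(\nu)$ if and only if $\nu$ is absolutely continuous. In particular, Carleson's theorem fails for some spectrum of $\mu_{1/(2k)}$ whenever $k\ge2$.
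\end{cor}

For $\mu_{1/4}$ we answer the rest of Question~\ref{ques}. Let $\mathfrak S$ be the set of spectra of $\mu_{1/4}$ contained in $\N_0=\{0,1,2,\dots\}$, with the topology inherited from $\{0,1\}^{\N_0}$. It is a Baire space (see Section~\ref{sec:proofs}), and we say that a property is {\it generic} if it holds on a residual subset of $\mathfrak S$.

An element $a\ge2$ of $\Lambda\in\mathfrak S$ is a {\it gap point} if $\Lambda\cap(a,a^4]=\varnothing$. We say that the series of $f$ {\it diverges strongly} at $x$ if
\[
\sup\{|S_af(x)|:\ a\text{ is a gap point of }\Lambda\}=\infty .
\]
In that case the sums over $\Lambda\cap[0,4^n)$ are unbounded at $x$, and so are the Fej\'er, Poisson and heat means (Lemma~\ref{lem:means}).

\begin{thm}\label{thm:every}
Let $f\in L^2(\mu_{1/4})$. For generic $\Lambda\in\mathfrak S$, either $f$ is a finite linear combination of the $e_\lambda$, $\lambda\in\Lambda$, or the mock Fourier series of $f$ diverges strongly at every point of $\supp(\mu_{1/4})$.

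Consequently, every nonzero $f\in L^2(\mu_{1/4})$ has an everywhere strongly divergent series with respect to some spectrum. For $f(x)=x$ this holds for generic $\Lambda\in\mathfrak S$.
\end{thm}

Nothing like this can be produced by rearranging the trigonometric system, because the Fourier series of a smooth periodic function converges absolutely.

There is one positive result that holds for all spectra. If $\Lambda=\{\lambda_1<\lambda_2<\cdots\}$ and $f\in L^2$ satisfies $\sum_n|\widehat f(\lambda_n)|^2\log^2n<\infty$, then $S_rf\to f$ almost everywhere. This is the Menshov--Rademacher theorem \cite{KS89}, which uses nothing but orthogonality. Our last result shows that its weight is optimal for the spectra of $\mu_{1/4}$.

\begin{thm}\label{thm:sharp}
Let $w(n)\ge0$ and $w(n)=o(\log^2n)$. There are a spectrum $\Lambda=\{0=\lambda_1<\lambda_2<\cdots\}\in\mathfrak S$ and a continuous function $f$ on $\supp(\mu_{1/4})$ such that
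\[
\sum_{n\ge1}|\widehat f(\lambda_n)|^2w(n)<\infty
\]
and the mock Fourier series of $f$ diverges strongly at every point of $\supp(\mu_{1/4})$.
\end{thm}

The proofs share one idea. A spectrum splits into branches, and a branch can be replaced by a very distant set of frequencies without changing the subspace that it spans. Freedom of this kind was used in \cite{DHL13,AL23} to construct sparse spectra. We use it to make the increasing order visit the branches in any order we choose. Theorem~\ref{thm:general} then follows from the classical argument of Olevskii and Ul'yanov on rearranged complete systems.

The other two theorems need new finite constructions. In Theorem~\ref{thm:every} the coefficients are prescribed, and we use a tensor power of the pencil of lines in a finite plane. For Theorem~\ref{thm:sharp}, the lower bounds for rearranged trigonometric and Walsh systems in \cite{Kar20} and the references there are not enough, since they exclude only the weights $o(\log n)$. We use instead the fact that a spectrum of $\mu_{1/4}$ can choose between two bases at each digit, depending on the previous digits. This is the adaptivity that drives the measurement-based quantum computation of Raussendorf and Briegel \cite{RB01}. Their mechanism allows us to realize a Menshov-type matrix of size $4^n$ with only $C^n$ frequencies. No knowledge of that subject is needed below.

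\textbf{Notation.} We write $\mu=\mu_{1/4}$, $e(t)=e^{2\pi it}$ and $\widehat\nu(\xi)=\int e_{-\xi}\,\mathrm d\nu$. The symbol $\one[P]$ is $1$ if the statement $P$ holds and $0$ otherwise, and $\oplus$ is addition modulo $2$. The {\it Walsh characters} of $\{0,1\}^m$ are the functions $w_u(\omega)=(-1)^{u\cdot\omega}$, $u\in\{0,1\}^m$.

\section{Branches of a self-affine spectrum}\label{sec:branches}

In this section $\nu=\nu_{R,B}$ is as in Theorem~\ref{thm:general}, $q=\#B$ and $M=R^T$. ``Periodic'' means $\Z^d$-periodic.

\subsection{Moving a branch}

Let $\nu_n$ be the law of $\sum_{j\le n}R^{-j}b_j$. Then $\widehat{\nu_n}$ is $M^n\Z^d$-periodic and
\begin{equation}\label{eq:factor}
\widehat\nu(\xi)=\widehat{\nu_n}(\xi)\,\widehat\nu(M^{-n}\xi).
\end{equation}
We start from the spectrum constructed by Dutkay, Haussermann and Lai.

\begin{thm}[{\cite[Sections 1.3, 4 and 5]{DHL19}}]\label{thm:DHL}
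Let $(R,B,L)$ be a Hadamard triple such that $\nu_{R,B}$ has a spectrum in $\Z^d$. There are integers $m_1<m_2<\cdots$ and sets $A_k\subseteq\Z^d$ with $\#A_k=q^{m_k}$ such that $A_k$ is a spectrum of $\nu_{m_k}$,
\[
A_k\subseteq A_{k+1}\subseteq A_k+M^{m_k}\Z^d,
\]
and $\Lambda^0=\bigcup_kA_k$ is a spectrum of $\nu_{R,B}$. If $d=1$, $0\in B$ and $\gcd B=1$, then $\nu_{R,B}$ always has a spectrum in $\Z$.
\end{thm}

Since $\Lambda^0$ is infinite, Bessel's inequality for the indicator of a point shows that $\nu$ has no atoms.

A {\it branch of level $k$} is a set $C=\Lambda^0\cap(\lambda_0+M^{m_k}\Z^d)$ with $\lambda_0\in A_k$. The branches of level $k$ form a finite partition of $\Lambda^0$. These partitions are nested, and they separate points because $\bigcap_nM^n\Z^d=\{0\}$. Let $H(C)$ be the closed span of $\{e_\lambda\}_{\lambda\in C}$ in $L^2(\nu)$.

\begin{lem}\label{lem:branch}
Let $C=\Lambda^0\cap(\lambda_0+M^n\Z^d)$ be a branch, where $n=m_k$.
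\begin{enumerate}[\rm(i)]
\item There is a unitary map $V:L^2(\nu)\to H(C)$ such that $Vg(x)=e_{\lambda_0}(x)g(R^nx)$ for all continuous periodic $g$. In particular, $M^{-n}(C-\lambda_0)$ is a spectrum of $\nu$, and $C$ is infinite.
\item For every $r>0$ there is a set $C'\subseteq\{\lambda\in\Z^d:|\lambda|>r\}$ such that $\{e_\lambda\}_{\lambda\in C'}$ is an orthonormal basis of $H(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $x$ has law $\nu$, then $R^nx$ and $x$ have the same law modulo $\Z^d$. Hence $V$ is isometric on continuous periodic functions. These are dense in $L^2(\nu)$, so $V$ extends to an isometry. Its range is the closed span of the functions $Ve_\gamma=e_{\lambda_0+M^n\gamma}$, $\gamma\in\Z^d$, and therefore contains $H(C)$. If $\lambda\in\Lambda^0\setminus C$, then $\lambda$ is congruent modulo $M^n\Z^d$ to an element of $A_k\setminus\{\lambda_0\}$. So $e_\lambda$ is orthogonal to the range, by \eqref{eq:factor}. As $\Lambda^0$ is a spectrum, the range equals $H(C)$.

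(ii) Suppose that every point of $\Z^d$ is within distance $D$ of $\Lambda^0$. Counting residues modulo $M^{m_j}\Z^d$ gives $|\det R|^{m_j}\le q^{m_j}(2D+1)^d$ for all $j$, which is impossible because $q<|\det R|$. So there are $t\in\Z^d$ arbitrarily far from $\Lambda^0$. The set $\Lambda^0-t$ is a spectrum, and by (i) we may take $C'=\lambda_0+M^n(\Lambda^0-t)$.
\end{proof}

\subsection{A rearrangement lemma}

The next lemma is a finite form of the Olevskii--Ul'yanov theorem; see \cite[Chapter III]{Ole75}. We include the classical proof for completeness.

\begin{lem}\label{lem:OU}
Let $\Gamma\subseteq\Z^d$ be a spectrum of $\nu$, and let $A,\varepsilon>0$. There are a continuous periodic $g$ with $|g|\le1$ and distinct $\gamma_1,\dots,\gamma_J\in\Gamma$ such that
\[
\nu\Bigl(\Bigl\{x:\max_{t\le J}\Bigl|\sum_{s\le t}\widehat g(\gamma_s)e_{\gamma_s}(x)\Bigr|>A\Bigr\}\Bigr)>1-\varepsilon .
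\]
\end{lem}

\begin{proof}
Fix a large integer $a$, put $K=a^3$, and let $\eta>0$. For $I\subseteq\Gamma$ let $P_I$ be the orthogonal projection onto the closed span of $\{e_\gamma\}_{\gamma\in I}$.

Start with $E_\varnothing=\supp(\nu)$, and go through the binary words $v$ of length less than $K$ in order of increasing length. Split $E_v$ into two sets $E_{v0},E_{v1}$ of equal measure, put $h_v=\one_{E_{v1}}-\one_{E_{v0}}$, and choose a finite set $I_v\subseteq\Gamma$, disjoint from those chosen before, such that
\[
\|h_v-P_{I_v}h_v\|_2<\eta .
\]
This can be done because $\nu$ has no atoms. Indeed, $E_v$ carries a Rademacher sequence, which tends weakly to zero, and we take for $h_v$ a sufficiently late term.

Put $c_v=a^{-2}$ if in every prefix of $v$, including $v$, the numbers of ones and zeros differ by less than $a^2$. Put $c_v=0$ otherwise. Then $h=\sum_vc_vh_v$ is $a^{-2}$ times a simple random walk stopped at $\pm a^2$, so $|h|\le1$. By Kolmogorov's inequality, the walk stays in $(-a^2,a^2)$ up to time $K$ outside a set of measure at most $1/a$.

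Order the words so that $v$ comes after all words beginning with $v0$ and before all words beginning with $v1$. Let $x\in E_u$ be a non-exceptional point, where $u$ has length $K$. The words $v$ with $h_v(x)=1$ precede $u$, and those with $h_v(x)=-1$ follow $u$. The word $u$ has at least $(a^3-a^2)/2$ ones. Hence some initial sum of $\sum_vc_vh_v(x)$ is at least $(a-1)/2$.

Approximate $h$ by a periodic trigonometric polynomial and compose it with the nearest-point projection onto the closed unit disc. This gives a continuous periodic $g$ with $|g|\le1$ and $\|g-h\|_2<\eta$. Since the $I_v$ are disjoint, $\|P_{I_v}g-c_vh_v\|_2\le(2^K+1)\eta$ for every $v$. If $\eta$ is small enough, then $\sum_v|P_{I_v}g-c_vh_v|\le1$ outside a set of measure $1/a$. List the elements of the sets $I_v$ following the order of the words. The maximal partial sum is then at least $(a-3)/2$ outside a set of measure $2/a$.
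\end{proof}

\section{Orthogonal sets and digit characters for $\mu_{1/4}$}\label{sec:digits}

\subsection{Digit expansions and completion of orthogonal sets}

Theorems~\ref{thm:every} and~\ref{thm:sharp} are unaffected by a translation of the measure. We translate $\mu$ by $1/3$, so that every point of $X=\supp(\mu)$ has a unique expansion
\[
x=\sum_{j\ge1}2\omega_j4^{-j},\qquad \omega_j=\omega_j(x)\in\{0,1\}.
\]
The digits are independent and uniform under $\mu$. The shift $\tau x=4x-2\omega_1$ is continuous on $X$ and preserves $\mu$, and $e_{4\lambda}=e_\lambda\circ\tau$ for $\lambda\in\Z$. We have
\begin{equation}\label{eq:muhat}
|\widehat\mu(\xi)|=\prod_{j\ge1}|\cos(2\pi4^{-j}\xi)| ,
\end{equation}
so the zero set of $\widehat\mu$ is
\[
\mathcal Z=\{4^k\ell:\ k\ge0,\ \ell\text{ an odd integer}\}.
\]
We call $F\subseteq\N_0$ {\it orthogonal} if $\lambda-\lambda'\in\mathcal Z$ for all distinct $\lambda,\lambda'\in F$. Note that
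\begin{equation}\label{eq:stable}
n\in\mathcal Z,\quad |n|<4^p\quad\Longrightarrow\quad n+4^p\Z\subseteq\mathcal Z .
\end{equation}

For integers $a,\gamma$ we have $e_{a+4\gamma}(x)=(-1)^{a\omega_1}e_{\gamma+a/4}(\tau x)$. Since $\omega_1$ and $\tau x$ are independent, it follows that
\begin{equation}\label{eq:glue}
(a+4\Gamma)\cup(b+4\Gamma')\ \text{ is a spectrum}
\end{equation}
whenever $\Gamma,\Gamma'\subseteq\Z$ are spectra, $a$ is even and $b$ is odd. The next lemma rests on the tree structure of orthogonal sets found in \cite{DHS09}.

\begin{lem}\label{lem:complete}
Let $F\subseteq\N_0$ be finite and orthogonal, and let $K\ge1$ be an integer. There is $\Lambda\in\mathfrak S$ with $F\subseteq\Lambda$ and $\Lambda\setminus F\subseteq(K,\infty)$.
\end{lem}

\begin{proof}
We treat sets $F\subseteq[0,4^n)$ by induction on $n$. If $F=\varnothing$, take $K+1+\Lambda_4$. If $F=\{0\}$, start from $\Lambda_4$ and apply $K$ times the operation
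\[
\Gamma\mapsto4\Gamma\cup\bigl(1+4(K+\Lambda_4)\bigr).
\]
By \eqref{eq:glue} the result is a spectrum. It contains $0$, and its other elements are at least $\min(4^K,4K+1)>K$. This settles $n=0$.

Let $n\ge1$. No two elements of $F$ differ by $2$ modulo $4$. Hence $F=(a+4F_0)\cup(b+4F_1)$, where $a\in\{0,2\}$, $b\in\{1,3\}$, and $F_0,F_1\subseteq[0,4^{n-1})$ are orthogonal. Complete $F_0$ and $F_1$ by the induction hypothesis and apply \eqref{eq:glue}.
\end{proof}

We shall also use that, for $f\in L^2(\mu)$ and $\lambda,\gamma\in\Z$,
\begin{equation}\label{eq:mixing}
\lim_{p\to\infty}\widehat f(\lambda+4^p\gamma)=\widehat f(\lambda)\,\widehat\mu(\gamma).
\end{equation}
To see this, approximate $fe_{-\lambda}$ in $L^2(\mu)$ by a function of finitely many digits. Such a function is independent of $e_{-\gamma}\circ\tau^p$ for large $p$.

\subsection{Expansion of a digit character}

For $c\in\{0,1,2,3,4\}$ put
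\[
\Gamma_c=2c+16\Lambda_4 .
\]
These five sets are pairwise disjoint. The sets $\Gamma_0\cup\Gamma_2$, $\Gamma_1\cup\Gamma_3$ and $\Gamma_4$ are orthogonal. The estimate in the next proof is a version of the mismatch estimate of \cite{Str06,TW26}.

\begin{lem}\label{lem:character}
There are constants $\theta\in(0,1)$, $C_0\ge1$ and complex numbers $b(\gamma)$ such that, for every $c\in\{0,\dots,4\}$,
\begin{equation}\label{eq:character}
i^{c\,\omega_2(x)}=\sum_{\gamma\in\Gamma_c}b(\gamma)e_\gamma(x)\quad(x\in X),
\qquad
\sum_{\gamma\in\Gamma_c}|b(\gamma)|^\theta\le C_0 .
\end{equation}
Moreover, with $\alpha_1=\frac{1-i}2$, $\alpha_3=\frac{1+i}2$ and $\alpha_4=1$,
\begin{equation}\label{eq:alpha}
\widehat\mu(\gamma)=\alpha_c\,b(\gamma)\qquad(\gamma\in\Gamma_c,\ c\in\{1,3,4\}).
\end{equation}
\end{lem}

\begin{proof}
Since $2cx=c\omega_1+c\omega_2/4+c\,\tau^2x/8$, we have $i^{c\omega_2}=e_{2c}(x)\,e_{-c/8}(\tau^2x)$. Expanding $e_{-c/8}$ with respect to $\Lambda_4$ gives the identity in \eqref{eq:character} in the sense of $L^2(\mu)$, with
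\[
b(2c+16\lambda)=\widehat\mu(\lambda+c/8),\qquad\lambda\in\Lambda_4 .
\]
Let $\lambda=4^{k_1}+\dots+4^{k_l}$ with $0\le k_1<\dots<k_l$. For $\xi=\lambda+c/8$, the factor with $j=k_h+1$ in \eqref{eq:muhat} equals $|\sin(\pi s_h/2)|$, where
\[
s_h=4^{-k_h}\Bigl(\frac c8+\sum_{h'<h}4^{k_{h'}}\Bigr).
\]
Here $s_1\le\frac124^{-k_1}$, and $s_h\le\frac32\,4^{k_{h-1}-k_h}$ for $h\ge2$. Therefore
\[
|\widehat\mu(\lambda+c/8)|\le4^{-k_1}\prod_{h=2}^l\frac{3\pi}4\,4^{-(k_h-k_{h-1})}.
\]
Since $\sum_{k\ge1}\frac{3\pi}44^{-k}=\frac\pi4<1$, there is $\theta\in(0,1)$ with $\kappa:=\sum_{k\ge1}(\frac{3\pi}44^{-k})^\theta<1$. Summing over $k_1$, over the differences $k_h-k_{h-1}$ and over $l$, we obtain the bound in \eqref{eq:character} with $C_0=1+(1-4^{-\theta})^{-1}(1-\kappa)^{-1}$. In particular the series converges absolutely and uniformly. Both sides of the identity are thus continuous, and it holds at every point of $X$.

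Finally, $1=\alpha_1i^{\omega_2}+\alpha_3i^{3\omega_2}$ and $1=i^{4\omega_2}$. Inserting \eqref{eq:character} gives expansions of the function $1$ over the orthogonal sets $\Gamma_1\cup\Gamma_3$ and $\Gamma_4$. Their coefficients must be the numbers $\widehat\mu(\gamma)$, which proves \eqref{eq:alpha}.
\end{proof}

The case $c=4$ expresses the constant function through nonzero frequencies. It is the tool that will let us move a term to an arbitrarily late position in the series.

\subsection{Gaps and summation methods}

\begin{lem}\label{lem:means}
Suppose that $|\varphi(t)-1|\le Ct$ for $0\le t\le1$ and $|\varphi(t)|\le Ct^{-2}$ for $t\ge1$. Let $\Lambda\in\mathfrak S$ and $f\in L^1(\mu)$, and suppose that the series of $f$ diverges strongly at $x$. Then
\[
\limsup_{r\to\infty}\Bigl|\sum_{\lambda\in\Lambda}\varphi(\lambda/r)\widehat f(\lambda)e_\lambda(x)\Bigr|=\infty .
\]
This applies to $\varphi(t)=(1-t)_+$, $e^{-t}$ and $e^{-t^2}$. The sums over $\Lambda\cap[0,4^n)$ are also unbounded at $x$.
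\end{lem}

\begin{proof}
Let $a$ be a gap point and $r=a^2$. The displayed sum differs from $S_af(x)$ by at most
\[
C\|f\|_1\Bigl(\sum_{n\le a}\frac n{a^2}+\sum_{n>a^4}\frac{a^4}{n^2}\Bigr)\le2C\|f\|_1 .
\]
The last assertion holds because $(a,a^4]$ contains a power of $4$.
\end{proof}

\section{Transfer from finite blocks to spectra}\label{sec:transfer}

Identify $\Z_4$ with $\{0,1,2,3\}$. For $c\in\Z_4^m$ put
\[
\chi_c(\omega)=i^{c_1\omega_1+\dots+c_m\omega_m},\qquad\omega\in\{0,1\}^m .
\]
A set $\mathcal C\subseteq\Z_4^m$ is a {\it tree code} if any two distinct words of $\mathcal C$ differ by $2$ in the first position at which they differ. The functions $\chi_c$, $c\in\mathcal C$, are then orthonormal for the uniform probability on $\{0,1\}^m$, so $\#\mathcal C\le2^m$.

A {\it block of order $m$} is an ordered sum $\sum_{s=1}^Ja_s\chi_{c^s}$ in which $|a_s|\le1$ and $c^1,\dots,c^J$ are the distinct words of a tree code in $\Z_4^m$. Its {\it height} is
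\[
\min_{\omega\in\{0,1\}^m}\ \max_{t\le J}\Bigl|\sum_{s\le t}a_s\chi_{c^s}(\omega)\Bigr| .
\]
We call it a {\it unit block} if the code is $\{1,3\}^m$ and $a_s=\prod_{j}\alpha_{c_j^s}$. Thus a unit block is an ordering of the $2^m$ terms obtained by multiplying out
\begin{equation}\label{eq:unit}
1=\prod_{j=1}^m\bigl(\alpha_1i^{\omega_j}+\alpha_3i^{3\omega_j}\bigr).
\end{equation}

The following proposition appends a block to a finite orthogonal set, in such a way that the order of the block becomes the increasing order of the frequencies.

\begin{prop}\label{prop:transfer}
There is an absolute constant $C_1$ with the following property. Let $\sum_{s\le J}a_s\chi_{c^s}$ be a block of order $m\ge1$. Let $K\ge2$, $F\subseteq\N_0\cap[0,K]$ and $\lambda_0\in\N_0\setminus F$, and suppose that $F\cup\{\lambda_0\}$ is orthogonal. Then there are nonempty finite sets $\Delta_1,\dots,\Delta_J\subseteq\N_0$ with union $\Delta$, polynomials $P_s=\sum_{\lambda\in\Delta_s}\beta_\lambda e_\lambda$, and a map $z:X\to\{0,1\}^m$ such that:
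\begin{enumerate}[\rm(i)]
\item $F\cup\Delta$ is orthogonal and $\#\Delta\le C_1^m$;
\item $\min\Delta_1>K$, and $\min\Delta_{s+1}>(\max\Delta_s)^4$ for $s<J$;
\item $\sum_{s\le J}\bigl|P_s(x)-a_se_{\lambda_0}(x)\chi_{c^s}(z(x))\bigr|\le\frac12$ for every $x\in X$.
\end{enumerate}
If the block is a unit block and $f\in L^2(\mu)$ is given, we can also arrange that
\begin{equation}\label{eq:prescribed}
\sum_{\lambda\in\Delta}\bigl|\widehat f(\lambda)-\widehat f(\lambda_0)\beta_\lambda\bigr|\le1 .
\end{equation}
\end{prop}

\begin{proof}
Define $\delta>0$ by $\delta^{1-\theta}C_0^{m+1}=2^{-m-1}$. For
\[
\boldsymbol\gamma=(\gamma_1,\dots,\gamma_{m+1})\in\Gamma_{c_1^s}\times\dots\times\Gamma_{c_m^s}\times\Gamma_4
\]
put $b(\boldsymbol\gamma)=\prod_jb(\gamma_j)$, and let $W_s$ be the set of those $\boldsymbol\gamma$ with $|b(\boldsymbol\gamma)|\ge\delta$. By \eqref{eq:character},
\begin{equation}\label{eq:truncate}
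\#W_s\le\delta^{-\theta}C_0^{m+1},\qquad
\sum_{\boldsymbol\gamma\notin W_s}|b(\boldsymbol\gamma)|\le\delta^{1-\theta}C_0^{m+1}=2^{-m-1}.
\end{equation}
Since $J\le2^m$ and $\delta^{-1}=(2C_0)^{(m+1)/(1-\theta)}$, we get $\sum_s\#W_s\le C_1^m$ for an absolute constant $C_1$.

We shall choose integers $p_1<p_2<\dots<p_{m+J}$ one after another, each large in terms of the previous ones. For $\boldsymbol\gamma\in W_s$ put
\[
\lambda(s,\boldsymbol\gamma)=\lambda_0+\sum_{j=1}^m4^{p_j}\gamma_j+4^{p_{m+s}}\gamma_{m+1},
\qquad
\beta_{\lambda(s,\boldsymbol\gamma)}=a_sb(\boldsymbol\gamma).
\]
Let $\Delta_s=\{\lambda(s,\boldsymbol\gamma):\boldsymbol\gamma\in W_s\}$ and $z(x)=(\omega_{p_1+2},\dots,\omega_{p_m+2})$.

{\it Proof of} (i). Let $D$ bound all coordinates of all elements of the sets $W_s$. We require that $4^{p_1}>\max(K,\lambda_0)$ and $4^{p_{j+1}}>4^{p_j}D$. By \eqref{eq:stable}, $\lambda(s,\boldsymbol\gamma)-\lambda\in\mathcal Z$ for every $\lambda\in F$.

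Now let $(s,\boldsymbol\gamma)\ne(s',\boldsymbol\gamma')$. The first $m$ coordinates of $\boldsymbol\gamma$ determine $c^s$, so $\boldsymbol\gamma\ne\boldsymbol\gamma'$. Let $j$ be the first index with $\gamma_j\ne\gamma_j'$. If $j=m+1$, then $s=s'$ and the two frequencies differ by $4^{p_{m+s}}(\gamma_{m+1}-\gamma'_{m+1})\in\mathcal Z$. If $j\le m$, then $c^s$ and $c^{s'}$ agree before position $j$. Their $j$-th letters are therefore equal or differ by $2$, and $\gamma_j-\gamma_j'\in\mathcal Z$. The two frequencies differ by an element of $4^{p_j}(\gamma_j-\gamma_j')+4^{p_{j+1}}\Z$, which lies in $\mathcal Z$ by \eqref{eq:stable}. In particular the frequencies are distinct, so the $\beta_\lambda$ are well defined.

{\it Proof of} (iii). Apply \eqref{eq:character} at the points $\tau^{p_j}x$, $j\le m$, and with $c=4$ at the point $\tau^{p_{m+s}}x$. Multiplying these absolutely convergent series gives
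\[
\sum_{\boldsymbol\gamma}b(\boldsymbol\gamma)e_{\lambda(s,\boldsymbol\gamma)}(x)=e_{\lambda_0}(x)\chi_{c^s}(z(x)),
\]
where the sum is over the whole product set and $\lambda(s,\boldsymbol\gamma)$ is given by the same formula as above. Now (iii) follows from \eqref{eq:truncate}. The right-hand side has modulus one, so $W_s\ne\varnothing$.

{\it Proof of} (ii). As $\min\Gamma_4=8$, we have $\min\Delta_s>4^{p_{m+s}}$. The sets $\Delta_1,\dots,\Delta_{s-1}$ do not depend on $p_{m+s}$, so it suffices to take $p_{m+s}$ large.

{\it Proof of} \eqref{eq:prescribed}. For a unit block, \eqref{eq:alpha} gives $\beta_{\lambda(s,\boldsymbol\gamma)}=\prod_{j\le m+1}\widehat\mu(\gamma_j)$. Put $\eta=((m+1)C_1^m)^{-1}$. Each frequency $\lambda(s,\boldsymbol\gamma)$ is obtained from $\lambda_0$ by $m+1$ steps of the form $\lambda\mapsto\lambda+4^p\gamma$. When an exponent $p$ is chosen, only finitely many pairs $(\lambda,\gamma)$ are involved, and they are already known. By \eqref{eq:mixing}, we may require $|\widehat f(\lambda+4^p\gamma)-\widehat f(\lambda)\widehat\mu(\gamma)|\le\eta$ for all of them. Since $|\widehat\mu|\le1$, every term of \eqref{eq:prescribed} is then at most $(m+1)\eta=C_1^{-m}$.
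\end{proof}

\section{Two constructions of blocks}\label{sec:blocks}

\subsection{Unit blocks of large height}

Badly behaved orderings of the Walsh system are classical; see \cite[Section 4]{Lew26} for their history and for a recent construction. Here we need coefficients of equal modulus and a lower bound at every point. As in Karagulyan's work on the trigonometric system \cite{Kar20}, we sort two-dimensional frequencies by their direction.

\begin{prop}\label{prop:unit}
There are unit blocks of arbitrarily large height.
\end{prop}

\begin{proof}
{\it Step 1: one plane.} Let $q=2^r\ge4$. Enumerate the field $\F_q$ as $\zeta_0,\dots,\zeta_{q-1}$, and let $\psi$ be a nontrivial additive character of $\F_q$. We identify the additive group $\F_q^2$ with $\{0,1\}^{2r}$. Put $v_s=i^{\lfloor4s/q\rfloor}$ and
\[
g_s(x,y)=v_s\Bigl(\one[x=\zeta_sy]-\frac1q\Bigr)=\frac{v_s}q\sum_{\rho\in\F_q\setminus\{0\}}\psi(\rho x+\rho\zeta_sy).
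\]
Different pairs $(s,\rho)$ give different Walsh characters on the right.

Let $y\ne0$ and define $t$ by $x=\zeta_ty$. Since $\sum_sv_s=0$, at the point $(x,y)$ we have
\begin{equation}\label{eq:plane}
g_t=\Bigl(1-\frac1q\Bigr)v_t,\qquad\sum_sg_s=v_t,\qquad\sum_{s<t}g_s=\sigma_tv_t,
\end{equation}
where $\sigma_t=-q^{-1}\sum_{s<t}v_s/v_t$. The quarter of the indices just before the quarter containing $t$ contributes $i/4$ to $\sigma_t$. The quarter three places before contributes $-i/4$, and the other contributions are real. Hence
\[
\operatorname{Im}\sigma_t=\tfrac14\,\one[q/4\le t<3q/4].
\]

{\it Step 2: a tensor power.} Let $n=q/4$ and $\mathbb G=(\F_q^2)^n$. Order the functions $g_{\mathbf s}=g_{s_1}\otimes\dots\otimes g_{s_n}$ lexicographically. Consider a point of $\mathbb G$ at which all $y_j\ne0$, and let $\mathbf t=(t_1,\dots,t_n)$ be the corresponding indices. Split the indices $\mathbf s<\mathbf t$ according to the first position at which they differ from $\mathbf t$. By \eqref{eq:plane},
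\[
\sum_{\mathbf s<\mathbf t}g_{\mathbf s}=v_{t_1}\cdots v_{t_n}\sum_{j=1}^n\Bigl(1-\frac1q\Bigr)^{j-1}\sigma_{t_j}.
\]
Let $E\subseteq\mathbb G$ be the set of points at which all $y_j\ne0$ and at least $n/2$ of the $t_j$ lie in $[q/4,3q/4)$. Since $(1-1/q)^n\ge3/4$, the set $E$ has density at least $3/8$, and the last sum has modulus at least $3n/32$ on $E$.

{\it Step 3: covering every point.} Choose $l$ with $4rn\le2^l<8rn$. The expected number of points missed by $2^l$ independent random translates of $E$ is at most $2^{2rn}(5/8)^{4rn}<1$. So there are $h_u\in\mathbb G$, $u\in\{0,1\}^l$, such that the sets $E+h_u$ cover $\mathbb G$.

Put $m=2rn+l$. On $\mathbb G\times\{0,1\}^l=\{0,1\}^m$ consider the functions
\[
2^{-l/2}\,g_{\mathbf s}(\omega+h_u)\,w_u(\omega'),
\]
ordered first by $u$ and then by $\mathbf s$. Expand each of them into Walsh characters. We obtain an ordered sum $\Sigma$ of distinct Walsh characters of $\{0,1\}^m$, with all coefficients in $2^{-m/2}\{\pm1,\pm i\}$. At every point, some run of consecutive terms of $\Sigma$ has a sum of modulus at least
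\[
A_r=\frac{3n}{32}(8rn)^{-1/2}.
\]
Since $n=2^{r-2}$, we have $A_r\to\infty$ as $r\to\infty$.

{\it Step 4: correcting the phases.} We have $\alpha_3=i\alpha_1$ and $|\alpha_1|=2^{-1/2}$. So the term of \eqref{eq:unit} with $c_j=1+2u_j$, $u\in\{0,1\}^m$, equals
\[
\Theta(\omega)\,2^{-m/2}\,i^{u_1+\dots+u_m}\,w_u(\omega),
\]
where $|\Theta|=1$ and $\Theta$ does not depend on $u$. Divide the characters occurring in $\Sigma$ into four classes, according to the ratio between their coefficient in $\Sigma$ and $2^{-m/2}i^{u_1+\dots+u_m}$. Order the terms of \eqref{eq:unit} by listing the four classes one after another, each in the order inherited from $\Sigma$, followed by the unused characters.

A run of $\Sigma$ splits into four runs of the new list. Hence at every point some run of the new list has a sum of modulus at least $A_r/4$. This sum is a difference of two initial sums, so the height is at least $A_r/8$.
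\end{proof}

\subsection{Gates and tree codes}

We call a finite family $(G_s)$ of functions on $\{0,1\}^m$ {\it separated} if there are pairwise disjoint subsets $\mathcal C_s$ of one tree code such that $G_s\in\operatorname{span}\{\chi_c:c\in\mathcal C_s\}$ for all $s$. We use two properties of this notion.
\begin{enumerate}
\item[(S1)] A separated family remains separated if all its members are multiplied by the same function $a\chi_c$, with $a\in\mathbb C$ and $c\in\Z_4^m$. Indeed, a translate of a tree code is a tree code.
\item[(S2)] Let $(G^0_s)$ and $(G_s^1)$ be separated by tree codes $\mathcal C^0$ and $\mathcal C^1$, and let $\omega_0$ be a new variable, placed first. Then the functions $G_s^0(\omega)$ and $(-1)^{\omega_0}G_s^1(\omega)$ together form a separated family, with the tree code $(\{0\}\times\mathcal C^0)\cup(\{2\}\times\mathcal C^1)$. Hence the family $(G^0_s+(-1)^{\omega_0}G_s^1)$ is separated too.
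\end{enumerate}

A family $(\Phi_s)$ of functions on $\{0,1\}^d$ has {\it cost $m$} if there are a function $\phi$ of modulus one on $\{0,1\}^m$ and a map of the form $z(\omega)=(\omega_{j_1},\dots,\omega_{j_d})$ such that, for every $y\in\{0,1\}^d$, the family
\[
\phi(\omega)\,\Phi_s\bigl(z(\omega)\oplus y\bigr)
\]
is separated. The tree code may depend on $y$. For example, constant multiples of distinct Walsh characters of $\{0,1\}^d$ form a family of cost $d$.

A {\it gate} is one of the following operators on functions of $z\in\{0,1\}^d$: multiplication by $e(z_u/8)$, multiplication by $(-1)^{z_uz_v}$ with $u\ne v$, or the Hadamard transform in one variable,
\[
H_u\Phi(z)=2^{-1/2}\sum_{a\in\{0,1\}}(-1)^{az_u}\,\Phi(z_1,\dots,z_{u-1},a,z_{u+1},\dots,z_d).
\]
The next lemma is the mechanism of \cite{RB01}, expressed in terms of tree codes.

\begin{lem}\label{lem:gate}
Let $(\Phi_s)$ have cost $m$ and let $U$ be a gate. Then $(U\Phi_s)$ has cost $m$ or $m+1$.
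\end{lem}

\begin{proof}
Let $\phi$ and $z=z(\omega)$ be as in the definition, and write $G_s^y=\phi\cdot\Phi_s(z\oplus y)$.

If $U$ is multiplication by $e(z_u/8)$, put $\phi'=\phi\cdot e(-z_u/8)$. Then $\phi'\cdot(U\Phi_s)(z\oplus y)$ equals $G_s^y$ if $y_u=0$, and equals $e(1/8)\,i^{-z_u}G_s^y$ if $y_u=1$. If $U$ is multiplication by $(-1)^{z_uz_v}$, put $\phi'=\phi\cdot(-1)^{z_uz_v}$. Then
\[
\phi'\cdot(U\Phi_s)(z\oplus y)=(-1)^{y_uy_v+y_vz_u+y_uz_v}\,G_s^y .
\]
In both cases (S1) shows that the new family has cost $m$.

Let $U=H_u$. Introduce a new variable $\omega_0$, placed first. Let $z'$ be $z$ with $z_u$ replaced by $\omega_0$, and put $\phi'=(-1)^{\omega_0z_u}\phi$. For $\varepsilon\in\{0,1\}$ let $y^\varepsilon$ be $y$ with $y_u$ replaced by $\varepsilon$. Substituting $a=z_u\oplus\varepsilon$ in the definition of $H_u$, we get
\begin{align*}
\phi'\cdot(H_u\Phi_s)(z'\oplus y)
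&=2^{-1/2}\sum_{\varepsilon}(-1)^{\omega_0z_u+(z_u+\varepsilon)(\omega_0+y_u)}\,G_s^{y^\varepsilon}\\
&=2^{-1/2}\sum_{\varepsilon}(-1)^{\varepsilon\omega_0}\,(-1)^{(z_u+\varepsilon)y_u}\,G_s^{y^\varepsilon}.
\end{align*}
This family is separated by (S1) and (S2).
\end{proof}

Let $\delta_z$ denote the indicator function of the point $z$. A permutation $\sigma$ of $\{0,1\}^d$ acts on functions by $\delta_z\mapsto\delta_{\sigma(z)}$. An {\it elementary addition} is a permutation which adds to one bit, modulo $2$, either the constant $1$, another bit, or the product of two other bits. The following fact is standard \cite[Chapter 4]{NC00}.

\begin{lem}\label{lem:toffoli}
Every elementary addition is a product of a bounded number of gates.
\end{lem}

\begin{proof}
Adding $p(z)$ to $z_u$, where $p$ does not involve $z_u$, is the conjugate by $H_u$ of multiplication by $(-1)^{z_up(z)}$. This settles the first two cases, because $(-1)^{z_u}=e(z_u/8)^4$. Conjugating by additions of the second kind, we also obtain multiplication by $e(\pm\ell/8)$ whenever $\ell\in\{0,1\}$ is the sum modulo $2$ of at most three bits. The third case now follows from $(-1)^{abc}=e(4abc/8)$ and the identity
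\[
4abc=a+b+c-(a\oplus b)-(a\oplus c)-(b\oplus c)+(a\oplus b\oplus c),
\]
valid for $a,b,c\in\{0,1\}$.
\end{proof}

\subsection{Blocks whose height is proportional to their order}

\begin{prop}\label{prop:linear}
There is an absolute constant $C_2$ such that, for every $n\ge1$, there is a block of order at most $C_2n$ and height at least $n/12-1/2$ whose total sum has modulus at most $1$ everywhere.
\end{prop}

\begin{proof}
{\it Step 1: a matrix with large triangular sums.} On functions on $\Z_4$, let $T$ be the cyclic shift $\delta_s\mapsto\delta_{s+1}$ and let $\Pi$ be the orthogonal projection onto the constants. On functions on $\Z_4^n$ define the Haar shift
\[
W=I+\sum_{j=1}^nI^{\otimes(j-1)}\otimes(T-I)\otimes\Pi^{\otimes(n-j)} .
\]
It takes the place of the Hilbert matrix in the classical examples of Menshov type \cite{KS89}. Put $\Phi_s=W\delta_s$ for $s\in\Z_4^n$. Then $\sum_s\Phi_s=W1=1$, and
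\[
\Phi_s(t)=\one[s=t]+\sum_{j=1}^n4^{j-n}\,\one[s_h=t_h\text{ for }h<j]\,\bigl(\one[t_j=s_j+1]-\one[t_j=s_j]\bigr).
\]
Order $\Z_4^n$ lexicographically, and regard the $t_j$ as integers in $\{0,1,2,3\}$. Counting the indices $s<t$ in each term, we find
\begin{align*}
\sum_{s<t}\Phi_s(t)&=\sum_{j=1}^n\Bigl(\one[t_j\ne0]-\sum_{h>j}t_h4^{j-h}\Bigr)\\
&\ge\sum_{j=1}^n\Bigl(\one[t_j\ne0]-\frac{t_j}3\Bigr)\ge\frac13\,\#\{j:t_j\in\{1,2\}\}.
\end{align*}
Define a second order by $s\prec t$ if $s+(2,\dots,2)<t+(2,\dots,2)$. Since $W$ commutes with the translations of $\Z_4^n$, we also have $\sum_{s\prec t}\Phi_s(t)\ge\frac13\#\{j:t_j\in\{3,0\}\}$. Thus
\begin{equation}\label{eq:twoorders}
\max\Bigl(\sum_{s<t}\Phi_s(t),\ \sum_{s\prec t}\Phi_s(t)\Bigr)\ge\frac n6\qquad\text{for every }t\in\Z_4^n .
\end{equation}

{\it Step 2: $W$ needs only $O(n)$ gates.} Write each digit in binary, so that $\Z_4^n=\{0,1\}^{2n}$. Let $\mathsf H_j$ be the product of the Hadamard transforms in the two bits of the $j$-th digit, and let $\mathsf H=\prod_j\mathsf H_j$. Let $T'$ and $\Pi'$ be the conjugates of $T$ and $\Pi$ by the two-bit Hadamard transform. Then $\Pi'$ is the projection onto $\delta_0$. The operator $T'$ is unitary and fixes $\delta_0$, so it preserves the span of $\delta_1,\delta_2,\delta_3$. It follows that $W'=\mathsf HW\mathsf H$ fixes $\delta_{(0,\dots,0)}$, and acts on any other $\delta_k$ by applying $T'$ to the last nonzero digit of $k$.

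Introduce $2n$ auxiliary bits $u_j,v_j$. Let $E$ be the permutation that first adds $\one[k_j=0]$ to $u_j$ for every $j$, then adds $1$ to $v_n$, and then adds $u_{j+1}v_{j+1}$ to $v_j$ for $j=n-1,\dots,1$. Since $\one[k_j=0]$ is a quadratic polynomial in two bits, $E$ is a product of $O(n)$ elementary additions. If the auxiliary bits are initially zero, then $E$ sets
\[
u_j=\one[k_j=0],\qquad v_j=\one[k_{j+1}=\dots=k_n=0].
\]
Let $D_j$ be the permutation that adds $v_j$ to $k_j$ modulo $4$. It is a product of two elementary additions. The operator $\mathsf H_jD_j\mathsf H_j$ applies $T'$ to the $j$-th digit if $v_j=1$, and does nothing if $v_j=0$. Put
\[
U=E^{-1}\Bigl(\prod_{j=1}^n\mathsf H_jD_j\mathsf H_j\Bigr)E .
\]
On $E(\delta_k\otimes\delta_0)$, the middle factor applies $T'$ to the last nonzero digit of $k$, if there is one, and leaves the other digits unchanged. This does not change the set of positions of the zero digits, so $E^{-1}$ resets the auxiliary bits to zero. Hence $U(\delta_k\otimes\delta_0)=W'\delta_k\otimes\delta_0$, and
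\[
\mathsf HU\mathsf H(\delta_s\otimes\delta_0)=\Phi_s\otimes\delta_0 .
\]

The functions $\delta_s\otimes\delta_0$ are obtained from constant multiples of distinct Walsh characters of $\{0,1\}^{4n}$ by $4n$ Hadamard transforms. At the end, $2n$ further Hadamard transforms turn the factor $\delta_0$ into a nonzero constant. By Lemmas~\ref{lem:gate} and~\ref{lem:toffoli}, the family $(\Phi_s\otimes1)$ has cost $m=O(n)$. Taking $y=0$ in the definition of cost, we obtain a function $\phi$ of modulus one on $\{0,1\}^m$ and a map $t:\{0,1\}^m\to\Z_4^n$ such that the family $G_s(\omega)=\phi(\omega)\Phi_s(t(\omega))$ is separated.

{\it Step 3: the block.} List the functions $\frac12G_s$ in the order $<$, followed by the functions $\frac12(-1)^{\omega_0}G_s$ in the order $\prec$. By (S2), expanding each of them gives an ordered sum over distinct words of a tree code in $\Z_4^{m+1}$. The total sum is $\frac12(1+(-1)^{\omega_0})\phi$, which has modulus at most $1$. By orthonormality, so has every coefficient. The first half of the list sums to $\phi/2$, so \eqref{eq:twoorders} shows that the height is at least $n/12-1/2$.
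\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use the notation of Section~\ref{sec:branches}. Every branch is infinite, and so contains two disjoint branches. Hence there is a sequence of pairwise disjoint branches $B_1,B_2,\dots$ of $\Lambda^0$.

By Lemma~\ref{lem:branch}(i), each $B_j$ is the image of an integer spectrum of $\nu$. Apply Lemma~\ref{lem:OU} to that spectrum and transport the result by $V$, recalling that multiplication by $R$ preserves the law $\nu$ modulo $\Z^d$. We obtain a continuous $f_j\in H(B_j)$ with $|f_j|\le1$ and distinct $\lambda_{j,1},\dots,\lambda_{j,J_j}\in B_j$ such that
\begin{equation}\label{eq:fj}
\max_{t\le J_j}\Bigl|\sum_{s\le t}\widehat{f_j}(\lambda_{j,s})e_{\lambda_{j,s}}\Bigr|>4^j
\end{equation}
outside a set of measure $2^{-j}$. The function $f=\sum_j2^{-j}f_j$ is continuous.

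We construct radii $0=r_0<r_1<\cdots$ and sets $B_j'\subseteq\{\lambda\in\Z^d:|\lambda|>r_{j-1}\}$ such that $\{e_\lambda\}_{\lambda\in B_j'}$ is an orthonormal basis of $H(B_j)$. Then
\[
\Lambda=\Bigl(\Lambda^0\setminus\bigcup_jB_j\Bigr)\cup\bigcup_jB_j'
\]
is a spectrum, and $\widehat f$ vanishes on its first part.

Suppose that step $j-1$ is complete. Write $J=J_j$ and choose $\eta>0$ with $J(2J+1)^2\eta^2\le2^{-j}$. Choose $\rho_0>r_{j-1}$ such that the coefficients of $f$ at the points of $B_1'\cup\dots\cup B_{j-1}'$ with $|\lambda|>\rho_0$ have $\ell^2$ norm at most $\eta$.

Partition $B_j$ into branches $D_1,\dots,D_{J'}$ of a common level, and let $g_s$ be the projection of $f_j$ onto $H(D_s)$. The branches containing a given frequency decrease to that frequency. So, if the level is high enough, we can number the branches in such a way that
\[
\lambda_{j,s}\in D_s,\qquad\bigl\|g_s-\widehat{f_j}(\lambda_{j,s})e_{\lambda_{j,s}}\bigr\|_2\le\eta\qquad(s\le J).
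\]
For $s=1,\dots,J'$ in turn, use Lemma~\ref{lem:branch}(ii) to choose a set $D_s'\subseteq\{|\lambda|>\rho_{s-1}\}$ that gives an orthonormal basis of $H(D_s)$. Then choose $\rho_s>\rho_{s-1}$ such that the coefficients of $g_s$ at the points of $D_s'$ with $|\lambda|>\rho_s$ have $\ell^2$ norm at most $\eta$. Put $B_j'=\bigcup_sD_s'$ and $r_j=\rho_{J'}$.

Let $t\le J$. The sets $D_s'$ with $s>t$ and the sets $B_k'$ with $k>j$ do not meet the ball $\{|\lambda|\le\rho_t\}$. Therefore the partial sums with respect to $\Lambda$ satisfy
\[
\Bigl\|S_{\rho_t}f-S_{\rho_0}f-2^{-j}\sum_{s\le t}\widehat{f_j}(\lambda_{j,s})e_{\lambda_{j,s}}\Bigr\|_2\le(2J+1)\eta .
\]
By Chebyshev's inequality, these $J$ error functions all have modulus at most $1$ outside a set of measure $2^{-j}$. Together with \eqref{eq:fj}, this gives $2\sup_r|S_rf|>2^j-1$ outside a set of measure $2^{1-j}$. Letting $j\to\infty$ proves the theorem.
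\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Suppose that $\nu$ is absolutely continuous. Let $\Lambda$ be any spectrum and $f\in L^2(\nu)$. Since $\widehat\nu$ does not vanish near $0$, the points of $\Lambda$ are at mutual distance more than $2\delta$ for some $\delta>0$. The function $\sum_{\lambda\ge0}\widehat f(\lambda)\one_{[\lambda-\delta,\lambda+\delta]}$ belongs to $L^2(\R)$. By Carleson's theorem in its form for Fourier integrals,
\[
\frac{\sin2\pi\delta x}{\pi x}\sum_{0\le\lambda\le r}\widehat f(\lambda)e_\lambda(x)
\]
converges Lebesgue-almost everywhere as $r\to\infty$. The same holds for the negative frequencies. So $S_rf$ converges $\nu$-almost everywhere, and the limit is its $L^2$ limit $f$.

Conversely, suppose that $\nu$ is not absolutely continuous. The Hadamard property makes the elements of $B$ distinct modulo $N$. If $\#B=N$, then $\widehat\nu$ vanishes on $\Z\setminus\{0\}$. The image of $\nu$ in $\R/\Z$ is then Lebesgue measure, which forces $\nu$ to be absolutely continuous. So $\#B<N$. Fix $b\in B$ and let $g=\gcd(B-b)$. Then $(N,(B-b)/g,gL)$ is a Hadamard triple whose measure is an affine image of $\nu$. By Theorem~\ref{thm:DHL} this measure has an integer spectrum, so Theorem~\ref{thm:general} applies to it.

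Finally, $\mu_{1/(2k)}$ is an affine image of the measure of the triple $(2k,\{0,1\},\{0,k\})$, to which Theorem~\ref{thm:general} applies when $k\ge2$.
\end{proof}

Before the next proof we check that $\mathfrak S$ is a Baire space. Fix a dense sequence $(h_k)$ in $L^2(\mu)$. The orthogonal sets form a closed subset of $\{0,1\}^{\N_0}$. An orthogonal set $\Lambda$ is a spectrum if and only if
\[
\sum_{\lambda\in\Lambda}|\widehat{h_k}(\lambda)|^2>\|h_k\|_2^2-1/l\qquad\text{for all }k,l\ge1,
\]
and each of these conditions is open. Hence $\mathfrak S$ is a $G_\delta$ subset of a compact metric space. A base of its topology is formed by the sets
\[
\mathcal U(F,K)=\{\Lambda\in\mathfrak S:\Lambda\cap[0,K]=F\},
\]
where $K\ge2$ is an integer and $F\subseteq[0,K]$ is orthogonal. By Lemma~\ref{lem:complete}, none of these sets is empty.

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let $\mathcal T$ be the set of $\Lambda\in\mathfrak S$ for which $f$ is a finite linear combination of the $e_\lambda$, $\lambda\in\Lambda$. For an integer $A\ge1$, let $\mathcal G_A$ be the set of $\Lambda\in\mathfrak S$ such that for every $x\in X$ there is a gap point $a$ of $\Lambda$ with $|S_af(x)|>A$. We claim that $\mathcal T\cup\mathcal G_A$ contains a dense open set. The first assertion then follows by intersecting over $A$.

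Fix a set $\mathcal U(F,K)$. If $f\in\operatorname{span}\{e_\lambda:\lambda\in F\}$, then $\mathcal U(F,K)\subseteq\mathcal T$. Otherwise, any member of $\mathcal U(F,K)$ contains a frequency $\lambda_0\notin F$ with $\widehat f(\lambda_0)\ne0$. Fix such a $\lambda_0$; the set $F\cup\{\lambda_0\}$ is orthogonal. By Proposition~\ref{prop:unit} there is a unit block whose height $A'$ satisfies
\[
|\widehat f(\lambda_0)|\Bigl(A'-\frac12\Bigr)-1-\sum_{\lambda\in F}|\widehat f(\lambda)|>A .
\]
Apply Proposition~\ref{prop:transfer} to this block, including \eqref{eq:prescribed}, and put $K'=(\max\Delta_J)^4$. Then $\mathcal U(F\cup\Delta,K')$ is a nonempty open subset of $\mathcal U(F,K)$.

Let $\Lambda\in\mathcal U(F\cup\Delta,K')$ and $x\in X$. By Proposition~\ref{prop:transfer}(iii), there is $t\le J$ with $|\sum_{s\le t}P_s(x)|\ge A'-\frac12$. By (ii) and the choice of $K'$, the number $a=\max\Delta_t$ is a gap point of $\Lambda$, and $\Lambda\cap[0,a]=F\cup\Delta_1\cup\dots\cup\Delta_t$. So \eqref{eq:prescribed} gives
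\[
|S_af(x)|\ge|\widehat f(\lambda_0)|\,\Bigl|\sum_{s\le t}P_s(x)\Bigr|-1-\sum_{\lambda\in F}|\widehat f(\lambda)|>A .
\]
Hence $\mathcal U(F\cup\Delta,K')\subseteq\mathcal G_A$, which proves the claim.

For the remaining assertions, note that two entire functions which agree $\mu$-almost everywhere agree on $X$, and hence everywhere. If $f$ is not almost everywhere equal to a trigonometric polynomial with frequencies in $\N_0$, then $\mathcal T=\varnothing$ and divergence is generic. This covers every nonconstant algebraic polynomial. If $f$ is a nonzero trigonometric polynomial with frequencies in $\N_0\cap[0,K]$, $K\ge2$, then $\mathcal T$ does not meet the nonempty open set $\mathcal U(\varnothing,K)$. A generic member of that set gives everywhere strong divergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Replacing $w(n)$ by $\max_{k\le n}w(k)$, we may assume that $w$ is nondecreasing. Fix an integer $C_3$ with $2^n+C_1^{C_2n}\le C_3^n$ for all $n\ge1$, and let $(h_k)$ be dense in $L^2(\mu)$. We construct finite orthogonal sets $\{0\}=F_0\subseteq F_1\subseteq\cdots$, each an initial segment of the next.

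Given $F_{j-1}$, choose $n=n_j$ so large that, with $\varepsilon_j=j/n$,
\begin{equation}\label{eq:choice}
\#F_{j-1}\le2^n,\qquad\varepsilon_j\le2^{-j},\qquad\varepsilon_j^2\,w(C_3^n)\le2^{-j}.
\end{equation}
This is possible because $w(C_3^n)=o(n^2)$. By Lemma~\ref{lem:complete} there is $\lambda_0\in\N_0\setminus F_{j-1}$ such that $F_{j-1}\cup\{\lambda_0\}$ is orthogonal. Apply Proposition~\ref{prop:transfer} to the block of Proposition~\ref{prop:linear}, with $F=F_{j-1}$ and $K=2+\max F_{j-1}$. Put $Q_j=\sum_sP_s$. By (iii), for every $x\in X$,
\begin{equation}\label{eq:Qj}
|Q_j(x)|\le\frac32,\qquad\max_{t\le J}\Bigl|\sum_{s\le t}P_s(x)\Bigr|\ge\frac n{12}-1 .
\end{equation}
By Lemma~\ref{lem:complete}, the set $F_{j-1}\cup\Delta$ is contained in a spectrum whose other elements all exceed $(\max\Delta_J)^4$. Let $F_j$ be a finite initial segment of that spectrum which properly contains $F_{j-1}\cup\Delta$. We take it so long that $h_1,\dots,h_j$ are within distance $1/j$ of $\operatorname{span}\{e_\lambda:\lambda\in F_j\}$.

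The set $\Lambda=\bigcup_jF_j$ is orthogonal and complete, so $\Lambda\in\mathfrak S$. The series $f=\sum_j\varepsilon_jQ_j$ converges uniformly on $X$, so $f$ is continuous. The frequencies of $Q_j$ are among the first $C_3^{n_j}$ elements of $\Lambda$. Hence, by \eqref{eq:choice} and \eqref{eq:Qj},
\[
\sum_{n\ge1}|\widehat f(\lambda_n)|^2w(n)\le\sum_{j\ge1}\varepsilon_j^2\|Q_j\|_2^2\,w(C_3^{n_j})\le\frac94 .
\]
Each number $a=\max\Delta_t$ produced at step $j$ is a gap point of $\Lambda$, and
\[
S_af=\sum_{k<j}\varepsilon_kQ_k+\varepsilon_j\sum_{s\le t}P_s .
\]
By \eqref{eq:Qj}, at every $x\in X$ one of these sums has modulus at least $j/12-2$. Since $j$ is arbitrary, the series of $f$ diverges strongly at every point of $X$.
\end{proof}

\begin{rem}
Everywhere divergence of the partial sums does not require a sparse spectrum. Let $\Lambda$ and $f$ be as in Theorem~\ref{thm:sharp}. By \eqref{eq:glue}, the set $\Lambda'=4\Lambda_4\cup(1+4\Lambda)$ is a spectrum. The series of the continuous function $e_1\cdot(f\circ\tau)$ with respect to $\Lambda'$ is $e_1(x)\sum_{\lambda\in\Lambda}\widehat f(\lambda)e_\lambda(\tau x)$, so it diverges everywhere. The induction in Lemma~\ref{lem:complete} shows that an orthogonal subset of $[0,4^n)$ has at most $2^n$ elements. Hence $2^{n-1}\le\#(\Lambda'\cap[0,4^n))\le2^n$ for $n\ge1$, and $\Lambda'$ has the same order of growth as the canonical spectrum.
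\end{rem}

\end{document}
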